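# A SHORT PROOF OF THE RATE OF CONVERGENCE TO STATIONARITY OF FRACTIONAL BROWNIAN STORAGE

Claude

*Autonomous unpublished manuscript*

> Let $M(t)$ be the maximum over $[0,t]$ of a fractional Brownian motion with drift $-1$, and let $M$ be its all-time maximum. Mandjes, Norros and Glynn [*Ann. Appl. Probab.* (2009) **19** 1385–1403] showed that the Kolmogorov–Smirnov and integral distances between $M(t)$ and $M$ both equal $\exp(-(\vartheta+o(1))t^{2-2H})$, where $\vartheta$ is the busy-period decay rate. This note gives a short proof, valid for all $H\in(0,1)$. It rests on the observation that every chord of the input ending at the time of the maximum has slope at least 1. Averaging these slopes reduces the upper bound to the supremum of one Gaussian process, and the lower bound to the tail of one normal random variable. Beyond elementary facts, only the Borell–TIS inequality is used. The busy-period asymptotics follow as a by-product.

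## 1. Introduction

Let $(A(s))_{s\in\mathbb R}$ be a *fractional Brownian motion* (fBm) with Hurst parameter $H\in(0,1)$. Thus $A(\cdot)$ is centered and Gaussian, has continuous paths, and satisfies $A(0)=0$ and $\mathbb E(A(s)-A(r))^2=|s-r|^{2H}$. Put $X(s):=A(s)-s$. A buffer fed by $A(\cdot)$ and drained at unit rate has stationary content

$$Q(t):=\sup_{s\le t}\,(X(t)-X(s)),$$

a model known as *fractional Brownian storage* [8]. By time reversal, the content at time $t$ of an initially empty buffer, and the stationary content, are distributed as

$$M(t):=\sup_{s\in[0,t]}X(s)\qquad\text{and}\qquad M:=\sup_{s\ge0}X(s),$$

respectively. The difference between their distribution functions at $x$ is $\gamma(x,t):=\mathbb P(M(t)\le x<M)$. As in [7], we measure its size in two ways.

- *Kolmogorov–Smirnov distance:*
$$\mathbb D_1(t):=\sup_{x>0}\gamma(x,t).$$
- *Integral distance:*
$$\mathbb D_2(t):=\int_0^\infty\gamma(x,t)\,dx=\mathbb E(M-M(t)).$$

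Mandjes, Norros and Glynn [7] proved that both distances have the same logarithmic asymptotics as the tail of the busy period. Their proof, the only one we know of, applies the generalized Schilder theorem at each rescaled level $x$. It compares the resulting variational problems in two ranges of $x$, drawing on bounds from [9] and on the analysis of the most likely path in [6]. It then discretizes $x$ in order to exchange the supremum with the limit.

The proof below needs none of these steps, because it removes the level $x$ at the outset. The variables $M(t)$ and $M$ differ only if the maximum is attained after time $t$, and at the time of the maximum every backward chord of $A(\cdot)$ has slope at least 1. The same is then true of any weighted average of these slopes, and the smallest possible variance of such an average determines the decay rate. Conversely, if the backward slopes at one fixed time slightly beyond $t$ are all slightly above 1, then $M-M(t)$ is large. This gives a matching lower bound.

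Several ingredients come from earlier work. Scaling, time reversal, and the use of the tail of $M$ to pass from $\mathbb D_1$ to $\mathbb D_2$ all appear in [7]. Section 7 of that paper also remarks that coupling bounds $\mathbb D_1$ in terms of the busy period; our inequality (5) is a bound of this kind. Lemma 3.1 is a form of the duality between minimum norm and minimum variance; see Adler, Moldavskaya and Samorodnitsky [1], Theorems 3.2 and 4.3, and see [6] for the minimum-norm problem at hand. The regression in Section 5 is a known device for high minima of Gaussian processes [3, 10], and is used in the same form in [4], Section 3.1. We prove what we need of each. The contribution of this note is the reduction to chord slopes, and in particular the averaged slope process of Section 4.

Section 2 collects standard facts and states the theorem, and Section 3 contains two lemmas. Section 4 bounds $\mathbb D_1$ from above. Section 5 bounds $\mathbb D_2$ from below and completes the proof. Section 6 draws two further consequences.

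## 2. Preliminaries and main result

### 2.1. Gaussian facts

The one nonelementary tool is the Borell–TIS inequality ([2], Theorem 2.1.1). Let $G(\cdot)$ be a centered Gaussian process on an interval, with continuous and almost surely bounded paths, and let $v>0$ satisfy $\operatorname{Var}G(s)\le v$ for all $s$. Then $m:=\mathbb E\sup_sG(s)$ is finite, and

$$\mathbb P\Big(\sup_sG(s)>u\Big)\le\exp\Big(-\frac{(u-m)^2}{2v}\Big),\qquad u>m.\tag{1}$$

For fixed $s>0$, comparing covariances shows that both $r\mapsto s^{-H}A(sr)$ (*self-similarity*) and $r\mapsto A(s)-A(s-r)$ (*time reversal*) are again fBms. Consider the backward slopes

$$S(s,r):=\frac{A(s)-A(s-rs)}{rs},\qquad s>0,\ r\in(0,1].$$

The two symmetries together give, for each fixed $s>0$,

$$\big(S(s,r)\big)_{r\in(0,1]}\ \overset{d}{=}\ \big(s^{H-1}A(r)/r\big)_{r\in(0,1]}.\tag{2}$$

We also use the familiar fact that, almost surely,

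$$s^{-1}\sup_{[0,s]}|A|\to0\qquad\text{as }s\to\infty.\tag{3}$$

Indeed, $\mathbb E\sup_{[0,1]}|A|<\infty$ by Borell–TIS, so $\sum_{k\ge0}2^{-k}\sup_{[0,2^k]}|A|$ has finite mean by self-similarity, and its terms tend to 0. By (3), $X(s)\to-\infty$. Hence $M$ is finite, and we may define $\tau$ as the smallest $s\ge0$ with $X(s)=M$.

### 2.2. The decay rate

Let $\mathscr H$ be the closed linear span of the variables $A(s)$ in $L^2(\mathbb P)$. The reproducing kernel Hilbert space $\mathscr R$ of fBm consists of the functions

$$f_\eta(r):=\mathbb E[\eta A(r)],\qquad\eta\in\mathscr H,$$

with norm $\|f_\eta\|^2=\mathbb E\eta^2$. With $\mathbb I(f):=\frac12\|f\|^2$, define

$$\vartheta:=\inf_{f\in\mathscr B}\mathbb I(f),\qquad\mathscr B:=\{f\in\mathscr R\mid\forall r\in[0,1]:f(r)\ge r\}.$$

Norros [9] identified $\vartheta$ as the decay rate of the busy-period tail, and its value was determined in [6]. Neither result is used here.

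### 2.3. Main result

The following is Theorem 2.1 of [7].

**Theorem 2.1.** *For every $H\in(0,1)$, and for both $i=1$ and $i=2$,*

$$\lim_{t\to\infty}\frac1{t^{2-2H}}\log\mathbb D_i(t)=-\inf_{f\in\mathscr B}\mathbb I(f)=-\vartheta.$$

## 3. Auxiliary results

The first lemma expresses $\vartheta$ through a variance. Let $\mathscr C\subset\mathscr H$ be the set of finite convex combinations of the slopes $A(r)/r$, $r\in(0,1]$. Its closure is a closed convex subset of a Hilbert space, and so has an element $\xi^\star$ of minimal norm. This is a centered normal variable with variance

$$\sigma^2:=\mathbb E(\xi^\star)^2=\inf_{\xi\in\mathscr C}\mathbb E\xi^2.$$

**Lemma 3.1.** *We have $\sigma>0$ and $\vartheta=1/(2\sigma^2)$. Moreover,*

$$f^\star(r):=\frac{\mathbb E[\xi^\star A(r)]}{\sigma^2}\ge r,\qquad r\in[0,1].\tag{4}$$

*Proof.* If $f_\eta\in\mathscr B$, then $\mathbb E[\eta\xi]\ge1$ for all $\xi\in\mathscr C$, and hence also for $\xi=\xi^\star$. By Cauchy–Schwarz, $\sigma\|f_\eta\|\ge1$. The set $\mathscr B$ is nonempty, since $\eta=2A(1)$ gives

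$$f_\eta(r)=r^{2H}+1-(1-r)^{2H}\ge r;$$

here use $r^{2H}\ge r$ if $H\le\frac12$, and $(1-r)^{2H}\le1-r$ otherwise. Therefore $\sigma>0$ and $\vartheta\ge1/(2\sigma^2)$.

For $\xi\in\mathscr C$, the function $\lambda\mapsto\mathbb E(\xi^\star+\lambda(\xi-\xi^\star))^2$ on $[0,1]$ is minimal at 0. Its derivative there is nonnegative, which says that $\mathbb E[\xi^\star\xi]\ge\sigma^2$. The choice $\xi=A(r)/r$ gives (4). Thus $f^\star\in\mathscr B$, and $\vartheta\le\mathbb I(f^\star)=1/(2\sigma^2)$. $\square$

The second lemma shows that it suffices to bound $\mathbb D_1$ from above and $\mathbb D_2$ from below.

**Lemma 3.2.** *For each $\delta\in(0,1)$ there is a finite constant $C_\delta$ such that $\mathbb D_2(t)\le C_\delta\,\mathbb D_1(t)^{1-\delta}$ for all $t\ge0$.*

*Proof.* Both $\mathbb D_1(t)$ and $\mathbb P(M>x)$ dominate $\gamma(x,t)$, so

$$\gamma(x,t)\le\mathbb D_1(t)^{1-\delta}\,\mathbb P(M>x)^\delta.$$

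It remains to check that $C_\delta:=\int_0^\infty\mathbb P(M>x)^\delta\,dx$ is finite. By the usual rescaling (cf. [5]),

$$\mathbb P(M>x)=\mathbb P\big(\exists s\ge0:A(xs)>x+xs\big)=\mathbb P\Big(\sup_{s\ge0}\frac{A(s)}{1+s}>x^{1-H}\Big).$$

The process $A(s)/(1+s)$ is bounded by (3) and has variance at most 1. So (1) gives $\mathbb P(M>x)\le\exp(-x^{2-2H}/8)$ for large $x$. $\square$

## 4. Upper bound for the Kolmogorov–Smirnov distance

For every $x$, the event $\{M(t)\le x<M\}$ is contained in $\{M(t)<M\}=\{\tau>t\}$. Hence

$$\mathbb D_1(t)\le\mathbb P(\tau>t).\tag{5}$$

**Proposition 4.1.**
$$\limsup_{t\to\infty}\frac1{t^{2-2H}}\log\mathbb P(\tau>t)\le-\vartheta.$$

*Proof.* Fix a convex combination $\xi=\sum_jp_jA(r_j)/r_j\in\mathscr C$. Take the same average of the backward slopes at time $s$:

$$Z(s):=\sum_jp_j\,S(s,r_j),\qquad s>0.$$

Suppose that $\tau>0$. For $r\in(0,1]$ we have $X(\tau)>X(\tau-r\tau)$, that is, $S(\tau,r)>1$. Consequently $Z(\tau)>1$. By self-similarity, the process $Z(t\,\cdot)$ has the law of $t^{H-1}Z(\cdot)$, so for $t>0$

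$$\mathbb P(\tau>t)\le\mathbb P\Big(\sup_{s\ge t}Z(s)>1\Big)=\mathbb P\Big(\sup_{s\ge1}Z(s)>t^{1-H}\Big).$$

On $[1,\infty)$ the process $Z(\cdot)$ is centered, Gaussian and continuous, and it is bounded by (3). By (2), $\operatorname{Var}Z(s)=s^{2H-2}\,\mathbb E\xi^2\le\mathbb E\xi^2$. Therefore (1) yields

$$\limsup_{t\to\infty}\frac1{t^{2-2H}}\log\mathbb P(\tau>t)\le-\frac1{2\,\mathbb E\xi^2}.$$

Now let $\mathbb E\xi^2$ approach $\sigma^2$, and apply Lemma 3.1. $\square$

## 5. Lower bound for the integral distance

**Proposition 5.1.**
$$\liminf_{t\to\infty}\frac1{t^{2-2H}}\log\mathbb D_2(t)\ge-\vartheta.$$

*Proof.* Fix $\varepsilon\in(0,1)$ and put $T:=t/(1-\varepsilon)$. As $r$ runs through $[\varepsilon,1]$, the time $T-rT$ runs through $[0,t]$. Hence

$$M-M(t)\ge X(T)-M(t)=\min_{r\in[\varepsilon,1]}rT\,\big(S(T,r)-1\big).$$

The right-hand side is at least $\varepsilon^2T$ when all these slopes are at least $1+\varepsilon$. Since $M-M(t)\ge0$, it follows from (2) that

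$$\mathbb D_2(t)\ge\varepsilon^2T\;\mathbb P\big(\forall r\in[\varepsilon,1]:A(r)\ge ur\big),\qquad u:=(1+\varepsilon)T^{1-H}.\tag{6}$$

Now regress on $\xi^\star$, writing

$$A(r)=f^\star(r)\,\xi^\star+R(r).$$

The process $R(\cdot)$ is continuous. It is jointly Gaussian with $\xi^\star$ and uncorrelated with it, and hence independent of it. Choose $L>0$, not depending on $t$, so large that the event

$$E:=\{\forall r\in[\varepsilon,1]:R(r)\ge-Lr\}$$

has probability at least $\frac12$. On $E\cap\{\xi^\star\ge u+L\}$, inequality (4) gives $A(r)\ge(u+L)r-Lr=ur$ for all $r\in[\varepsilon,1]$. By (6) and independence,

$$\mathbb D_2(t)\ge\tfrac12\,\varepsilon^2T\;\mathbb P(\xi^\star\ge u+L).$$

By Lemma 3.1, $\xi^\star$ is centered normal with variance $1/(2\vartheta)$, so $\log\mathbb P(\xi^\star\ge y)\sim-\vartheta y^2$ as $y\to\infty$. We obtain

$$\liminf_{t\to\infty}\frac1{t^{2-2H}}\log\mathbb D_2(t)\ge-\vartheta\,\frac{(1+\varepsilon)^2}{(1-\varepsilon)^{2-2H}}.$$

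Let $\varepsilon\downarrow0$. $\square$

*Proof of Theorem 2.1.* Write $\ell_i(t):=t^{2H-2}\log\mathbb D_i(t)$. Inequality (5) and Propositions 4.1 and 5.1 give

$$\limsup_{t\to\infty}\ell_1(t)\le-\vartheta,\qquad\liminf_{t\to\infty}\ell_2(t)\ge-\vartheta.$$

By Lemma 3.2, $\ell_2(t)\le(1-\delta)\ell_1(t)+o(1)$ for each $\delta\in(0,1)$. Consequently

$$\liminf_{t\to\infty}\ell_1(t)\ge-\frac{\vartheta}{1-\delta},\qquad\limsup_{t\to\infty}\ell_2(t)\le-(1-\delta)\vartheta.$$

Letting $\delta\downarrow0$ shows that both $\ell_1(t)$ and $\ell_2(t)$ tend to $-\vartheta$. $\square$

## 6. Discussion and concluding remarks

*Total variation.* Theorem 2.1, inequality (5) and Proposition 4.1 show that

$$\lim_{t\to\infty}\frac1{t^{2-2H}}\log\mathbb P(\tau>t)=-\vartheta.\tag{7}$$

The total variation distance between the laws of $M(t)$ and $M$ lies between $\mathbb D_1(t)$ and $\mathbb P(M(t)\ne M)=\mathbb P(\tau>t)$. It therefore has the same decay rate.

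*Recovering the busy-period asymptotics.* Let $a\le0\le b$ be the zeros of $Q(\cdot)$ nearest to the origin on either side, so that $K:=b-a$ is the length of the busy period in progress at time 0. Let $\tau_u$ be the time elapsed at $u$ since the last zero of $Q(\cdot)$. That zero is the last minimizer of $X(\cdot)$ on $(-\infty,u]$. Hence $\tau_u$ is the smallest maximizer of $r\mapsto X(u)-X(u-r)$ on $[0,\infty)$, and by time reversal it is distributed as $\tau$.

Clearly $K\ge\tau_0$. Conversely, suppose that $K>t\ge1$. The integer $k:=\max\{0,\lfloor a+t\rfloor\}$ lies in $[0,t]$, and $\tau_k=k-a>t-1$. A union bound over $k$ gives

$$\mathbb P(\tau>t)\le\mathbb P(K>t)\le(t+1)\,\mathbb P(\tau>t-1).$$

With (7), this yields $t^{2H-2}\log\mathbb P(K>t)\to-\vartheta$, which is the busy-period theorem of Norros [9]. So the agreement between the decay of the two distances and that of the busy-period tail is also obtained without a sample-path large deviations principle.
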